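\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\title{A dynamical definition of groups acting on trees\\ with finite stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathfrak{C}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\maketitle

\begin{abstract}
We determine all groups which can act on a compact metric space by local similarities with a wandering open set. They are the countable groups which act on a tree with finite vertex stabilisers, and each of them has such an action inside R.~Thompson's group $V$. Bennett and Bleak proved that the finitely generated demonstrable groups for $V$ are the virtually free ones. Our theorem removes finite generation, replaces $V$ by the group of local similarities of an arbitrary compact metric space, and weakens the wandering condition to discreteness at one point. In particular the Higman--Thompson, R\"over--Nekrashevych and Neretin groups all have the same demonstrable groups. We also characterise these groups by means of wreath products, and we classify the demonstrable groups for R.~Thompson's group $T$.
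\end{abstract}

\section{Introduction}

Virtually free groups can be recognised by criteria of very different kinds. Among finitely generated groups, they are those which act on a tree with finite vertex stabilisers \cite{KPS}, and also those with context-free word problem \cite{MS,DunAcc}. Dynamical hypotheses can force virtual freeness as well. This happens for finitely generated discrete subgroups of $\mathrm{PGL}_2(\Q_p)$, by work going back to Ihara (see \cite[Chapter II]{Serre}). By a theorem of Ghys \cite{Ghys}, it also happens for finitely generated groups of analytic circle diffeomorphisms with a minimal Cantor set.

Bennett and Bleak \cite{BB} found a dynamical characterisation inside R.~Thompson's group $V$. A subgroup $G\le V$ is \emph{demonstrative} if some non-empty open subset $U$ of the Cantor space $\cc=\{0,1\}^\omega$ is wandering, that is, if the sets $Ug$ for $g\in G$ are pairwise disjoint. A group isomorphic to such a subgroup is \emph{demonstrable for $V$}. Bleak and Salazar-D\'iaz introduced these notions and asked for a classification \cite[Question 3]{BSD}. The main theorem of \cite{BB} says that a finitely generated group is demonstrable for $V$ exactly when it is virtually free. Some infinitely generated demonstrable groups, such as $\Q/\Z$ \cite{BKM}, are not virtually free.

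The proof of virtual freeness in \cite{BB} turns prefix replacements into a push-down automaton, so it depends both on finite generation and on the form of the elements of $V$. Later work has developed the picture within $V$. Hyde, Skipper and Zaremsky \cite{HSZ} show that all orbit graphs of finitely generated subgroups of $V$ are quasi-trees, so that one free orbit already forces virtual freeness. Jaspars \cite{Jaspars} and Bodart, D'Angeli, Perego and Rodaro \cite{BDPR} describe finitely generated subgroups of $V$ through context-free subgroups and graphs, and \cite{Crit} gives an algebraic criterion for virtual freeness in $V$.

We show that the phenomenon has a purely metric cause. For a compact metric space $X$, let $\LS(X)$ be the group of homeomorphisms which, near each point, multiply distances by a constant. We assume nothing else about $X$: it need not be ultrametric, self-similar or totally disconnected. The group $\LS(\cc)$ is Neretin's group. It contains $V$, but it also contains every countable residually-$2$ group, and most of its elements have no finite description. Our main result is the following; the remaining terms are defined in Section~\ref{sec:discrete}.

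\begin{theorem}\label{thm:main}
For any group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is demonstrable for $V$.
\item $G$ is demonstrable for $(\LS(X),X)$, for some compact metric space $X$.
\item $G$ has an action by local similarities on a compact metric space which is discrete at some point.
\item The restricted wreath product $V\wr G$ embeds in $\LS(X)$, for some compact metric space $X$.
\item $G$ is countable and acts on a tree with finite vertex stabilisers.
\end{enumerate}
\end{theorem}

We write $\PT$ for the class of groups in (5). For finitely generated $G$, the equivalence of (1) and (5) is the theorem of Bennett and Bleak. Even for these groups Theorem~\ref{thm:main} says more, since it gives a definition which mentions neither $V$ nor Cantor space.

\begin{corollary}
A finitely generated group is virtually free if and only if it acts by local similarities on some compact metric space with a non-empty wandering open set.
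\end{corollary}

The main step is an alternative which holds for every action by local similarities.

\begin{theorem}\label{thm:alt}
Let a group $G$ act by local similarities on a compact metric space $X$. If $G\notin\PT$, then every point of $X$ has a clopen neighbourhood $K$ such that some infinite subgroup of $G$ preserves $K$ and acts equicontinuously on it.
\end{theorem}

Theorem~\ref{thm:main} settles the classification problem for all groups between a Higman--Thompson group $V_{n,k}$ and the corresponding Neretin group $\mathrm N_{n,k}$. These include the R\"over--Nekrashevych group \cite{Nek} of every self-similar group.

\begin{corollary}\label{cor:neretin}
Let $n\ge2$, $k\ge1$ and $V_{n,k}\le H\le \mathrm N_{n,k}$. The demonstrable groups for $H$, acting on its Cantor space, are exactly the groups in $\PT$. Moreover, $V\wr G$ embeds in $H$ if and only if $G\in\PT$.
\end{corollary}

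For R.~Thompson's group $T$ there is just one further obstruction.

\begin{theorem}\label{thm:T}
For any group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is demonstrable for $(T,S^1)$.
\item $G\in\PT$, and $G$ embeds in $\mathrm{Homeo}_+(S^1)$.
\item $G\in\PT$, and there is a homomorphism $G\to\Q/\Z$ with free kernel.
\end{enumerate}
\end{theorem}

The closest earlier work here is that of Alonso, Alvarez, Malicet, Meni\~no Cot\'on and Triestino \cite{AAMMT}. They show that a finitely generated virtually free group embeds in $\mathrm{Homeo}_+(S^1)$ exactly when it is free-by-(finite cyclic), and they relate ping-pong actions of such groups to $T$. Our proof of (2)$\Rightarrow$(3) is their rotation number argument.

\subsection{Trees and groups}\label{sec:trees}

Groups act on the right throughout. The class $\PT$ contains every countable locally finite group, since the union of a chain of finite groups acts on the tree of their cosets \cite[I.6.1]{Serre}. Its finitely generated members are the finitely generated virtually free groups, and its torsion-free members are the countable free groups. By Dunwoody's theorem \cite{Dun}, $\PT$ is the class of countable groups of rational cohomological dimension at most one.

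We recall what we need from Bass--Serre theory \cite[I.5]{Serre}. Let $G\in\PT$. After passing to the subtree spanned by an orbit and subdividing, we see that $G$ is the fundamental group of a countable graph of finite groups. Thus we have a finite group $G_v\le G$ for each vertex $v$. For each oriented edge $e$, with origin $o(e)$ and reverse $\bar e\neq e$, we have a subgroup $F_e\le G_{o(e)}$ and an isomorphism $\theta_e\colon F_e\to F_{\bar e}$. Here $\theta_{\bar e}=\theta_e^{-1}$, and $\theta_e$ is induced by a conjugation in $G$. Let $\Pi$ be the free product of the groups $G_v$, and put
\begin{equation}\label{eq:hat}
\widehat G=\bigl\langle\, \Pi,\ (t_e)_e \bigm| t_{\bar e}=t_e^{-1},\ \ t_e^{-1}ft_e=\theta_e(f)\ \ (f\in F_e)\,\bigr\rangle .
\end{equation}
Then $G$ embeds in $\widehat G$. It is also the quotient of $\widehat G$ obtained by killing the $t_e$ along a maximal subtree.

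Our trees will come from the Almost Stability Theorem of Dicks and Dunwoody \cite[Theorem III.8.5]{DD} (see also \cite{Dicks}), in the following form. It does not require finite generation.

\begin{theorem}[Dicks, Dunwoody]\label{thm:AST}
Let $G$ act on a set $\Omega$ with finite point stabilisers. Let $Z\subseteq\Omega$ be such that $Zg\sd Z$ is finite for all $g\in G$. Then $G$ acts on a tree whose vertex set is the $G$-set $\{Z'\subseteq\Omega : Z'\sd Z\text{ is finite}\}$.
\end{theorem}

\subsection{Cantor space, the circle, and R.~Thompson's groups}\label{sec:thompson}

For a finite binary word $w$, the \emph{cone} $[w]\subseteq\cc$ consists of the sequences beginning with $w$. A homeomorphism of $\cc$ lies in $V$ if $\cc$ has a finite partition into cones on each of which it is a prefix replacement $wz\mapsto w'z$. The Higman--Thompson group $V_{n,k}$ is defined in the same way on $\mathfrak C_{n,k}=\{1,\dots,k\}\times\{0,\dots,n-1\}^\omega$.

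To treat $V$ and $T$ together we also use the circle $S^1=\R/\Z$; see \cite{CFP} for the facts below. An \emph{arc} is a non-empty half-open arc $[a,b)$ with dyadic rational endpoints. A \emph{dyadic map} is a bijection between finite unions of arcs which is given, on finitely many arcs partitioning its domain, by formulas $z\mapsto 2^jz+c$ with $j\in\Z$ and $c\in\Z[1/2]$. Any two arcs are related by an increasing dyadic map. Hence any two non-empty finite unions of arcs are related by a dyadic map.

Binary expansion identifies $V$ with the group of dyadic maps $S^1\to S^1$, and $T$ is the subgroup preserving the cyclic order. It also gives a $V$-equivariant isomorphism between the Boolean algebra of clopen subsets of $\cc$ and that of finite unions of arcs.

\subsection{Local similarities}

\begin{definition}
A homeomorphism $g$ of a compact metric space $(X,d)$ is a \emph{local similarity} if each point has a neighbourhood $W$ for which there is $\lambda>0$ with $d(yg,zg)=\lambda\, d(y,z)$ for all $y,z\in W$. The local similarities form the group $\LS(X)$. An action of $G$ by local similarities is a homomorphism $G\to\LS(X)$.
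\end{definition}

Give $\cc$ and $\mathfrak C_{n,k}$ the metric $d(y,z)=2^{-m}$, where $m$ is the length of the longest common prefix of $y$ and $z$. Then $V\le\LS(\cc)$, and $V_{n,k}$ lies in the Neretin group $\mathrm N_{n,k}=\LS(\mathfrak C_{n,k})$. For the equivalent description of $\mathrm N_{n,k}$ by almost automorphisms of a tree, see \cite{GL}.

A group $H$ acts \emph{equicontinuously} on a compact metric space if for every $\sigma>0$ there is $\eta>0$ such that $d(y,z)<\eta$ implies $d(yh,zh)\le\sigma$ for all $h\in H$. By compactness, this property is invariant under topological conjugacy.

\subsection{On demonstrative and discrete actions}\label{sec:discrete}

\begin{definition}[\cite{BSD,BB}]
Let $H$ act on a space $X$. A subgroup $G\le H$ is \emph{demonstrative} if there is a non-empty open set $U\subseteq X$, called a \emph{demonstration set}, with $Ug\cap U=\emptyset$ for all $g\in G\setminus\{1\}$. The groups isomorphic to demonstrative subgroups are \emph{demonstrable for $(H,X)$}, and they form the class $\mathfrak D_{(H,X)}$.
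\end{definition}

By Section~\ref{sec:thompson}, a subgroup of $V$ is demonstrative on $\cc$ exactly when some arc is moved off itself by every non-trivial element. For a subgroup of $T$, this is also the condition for being demonstrative on $S^1$.

The next definition is a pointwise version of the local discreteness used for groups of circle diffeomorphisms (see \cite{AAMMT}).

\begin{definition}
An action of $G$ on a metric space is \emph{discrete at $x$} if for every neighbourhood $W$ of $x$ there is $\eta>0$ such that only finitely many $g\in G$ satisfy $d(y,yg)<\eta$ for all $y\in W$.
\end{definition}

A demonstrative action is discrete at each point $x$ of a demonstration set, since only the identity takes $x$ close to itself.

There is little room to weaken the hypotheses of Theorem~\ref{thm:main}. Compactness is needed, as $\Z^2$ acting on $\R^2$ shows. Discreteness cannot be replaced by freeness, as $\Z^2$ acts freely by translations on the $2$-adic integers. Finally, the similarity condition cannot be relaxed even at a single point.

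\begin{example}
Let $G$ be any countably infinite group. Choose a symmetric subadditive length function $|\cdot|$ on $G$ with finite balls, and put $w(g)=1/(1+|g|)$. On $X=(G\times\cc)\cup\{\infty\}$ define, for $g\ne h$,
\begin{gather*}
d((g,y),(g,z))=w(g)\,d(y,z),\qquad d((g,y),\infty)=w(g),\\
d((g,y),(h,z))=\max\{w(g),w(h)\}.
\end{gather*}
This is an ultrametric Cantor space. Right multiplication gives an action of $G$ which fixes $\infty$ and has demonstration set $\{1\}\times\cc$. Each $h\in G$ is a local similarity away from $\infty$. Since $w(gh)/w(g)\to1$ as $|g|\to\infty$, the map $h$ is also bi-Lipschitz, and $d(ph,qh)/d(p,q)\to1$ as $p,q\to\infty$ with $p\neq q$.
\end{example}

{\flushleft {\it Implications:}}\\
By \cite[Theorem 1.2]{BSD}, if $A\le V$ and $G$ is demonstrable for $V$, then $A\wr G$ embeds in $V$. In \cite{BB} this is used to show that the subgroups of $V$ are closed under wreath products with countable virtually free top groups. Theorem~\ref{thm:main} gives the full list of top groups with this closure property: it is $\PT$.

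Theorem~\ref{thm:main} also obstructs actions. Brin's simple group $2V$ \cite{Brin} contains $V\times V$, acting on $\cc\times\cc$, and hence contains a demonstrative copy of $\Z^2$. Adding a copy of $V$ supported in a demonstration set gives $V\wr\Z^2\le 2V$. As $\Z^2\notin\PT$, every action of $2V$ by local similarities on a compact metric space is trivial.

\section{The Main Results}

\subsection{The groups in $\PT$ are in the class $\mathfrak D_{(V,\cc)}$}

We begin with the constructions. The method is ping-pong in the manner of the Klein--Maskit combination theorems; compare \cite[Section 4]{AAMMT} for finite graphs of groups acting on the circle. We give every vertex and every edge an arc of its own, which lets us place infinitely many generators at once.

\begin{prop}\label{prop:real}
Every $G\in\PT$ is demonstrable for $V$. If there is also a homomorphism $\rho\colon G\to\Q/\Z$ which is injective on every finite subgroup, then $G$ is demonstrable for $(T,S^1)$.
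\end{prop}

\begin{proof}
It is enough to embed the group $\widehat G$ of \eqref{eq:hat} demonstratively. We refer to the situation in which $\rho$ is given as the \emph{circle case}. In that case $\rho(\theta_e(f))=\rho(f)$ for $f\in F_e$, since $f$ and $\theta_e(f)$ are conjugate in $G$.

Choose pairwise disjoint proper arcs: one arc $U$, an arc $D_e$ for each oriented edge $e$, and an arc $I_v$ for each vertex with $G_v\ne1$. Put $I_v=\emptyset$ if $G_v=1$, and let $P_v=S^1\setminus I_v$.

\medskip
\textbf{The vertex groups.} Suppose $G_v$ has order $n\ge2$. Put $P_{v,1}=P_v$, and divide $I_v$ into $n-1$ arcs $P_{v,g}$ indexed by $g\in G_v\setminus\{1\}$. Choose increasing dyadic maps $\varphi_g\colon P_v\to P_{v,g}$, with $\varphi_1$ the identity. Let $h\in G_v$ act on $P_{v,g}$ as $\varphi_g^{-1}\varphi_{gh}$. This defines a homomorphism $G_v\to V$ for which $P_v$ is a \emph{fundamental domain}, meaning that the sets $P_vg$, $g\in G_v$, partition $S^1$. In particular
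\begin{equation}\label{eq:vertex}
P_vg\subseteq I_v\qquad(1\ne g\in G_v).
\end{equation}

In the circle case, index the arcs $P_{v,g}$ so that they occur in the cyclic order of the values $\rho(g)=0,\frac1n,\dots,\frac{n-1}n$. Then $G_v$ preserves the cyclic order, and so maps into $T$. Extending an increasing homeomorphism $P_v\to[0,\frac1n)$ equivariantly, we obtain a coordinate on $S^1$ in which each $g\in G_v$ is the rotation by $\rho(g)$.

\medskip
\textbf{The stable letters.} For each edge $e$, with $v=o(e)$, we choose a fundamental domain for $F_e$ of the form $D_e\sqcup E_e$, where $E_e$ is a non-empty finite union of arcs. Outside the circle case, take the union of the sets $P_vg$ over a set of representatives, including $1$, of the cosets $gF_e$ in $G_v$. This contains $D_e$ and $U$, so it has the required form.

In the circle case, let $f_e$ be the generator of $F_e$ with $\rho(f_e)=1/|F_e|$, so that $\theta_e(f_e)=f_{\bar e}$. For any dyadic point $c$ the arc $[c,cf_e)$ is a fundamental domain for $F_e$; if $F_e=1$, we read it as the circle cut open at $c$. Write $D_e=[a_e,b_e)$ and use $[a_e,a_ef_e)$. In the rotation coordinate this arc has length $1/|F_e|$, while $D_e\subsetneq P_v$ has length less than $1/|G_v|$. So $E_e=[b_e,a_ef_e)$ is a non-empty arc. Outside the circle case, put $f_e=1$.

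Now choose one edge $e$ from each pair $\{e,\bar e\}$. Define $t_e$ on $D_e\sqcup E_e$ by dyadic maps
\[
D_e\longrightarrow E_{\bar e},\qquad E_e\longrightarrow D_{\bar e}f_{\bar e},
\]
taken to be increasing in the circle case. The image is a fundamental domain for $F_{\bar e}$. Therefore the rule
\[
(zf)t_e=(zt_e)\theta_e(f)\qquad(z\in D_e\sqcup E_e,\ f\in F_e)
\]
extends $t_e$ to an element of $V$ satisfying $t_e^{-1}ft_e=\theta_e(f)$. In the circle case, $t_e$ maps $[a_e,a_ef_e)f_e^j$ increasingly onto $[b_{\bar e},b_{\bar e}f_{\bar e})f_{\bar e}^j$ for each $j$, so $t_e\in T$. Put $t_{\bar e}=t_e^{-1}$. For every oriented edge $e$ we now have
\begin{equation}\label{eq:edge}
(S^1\setminus D_eF_e)\,t_e=D_{\bar e}F_{\bar e}.
\end{equation}
The relations \eqref{eq:hat} hold, so we have a homomorphism $\widehat G\to V$. Its image lies in $T$ in the circle case.

\medskip
\textbf{The demonstration set.} Let $W=U\cup\bigcup_eD_e$. We have $W\subseteq P_v$ for all $v$, and $I_u\subseteq P_v$ for $u\ne v$. By \eqref{eq:vertex} and induction on length, a non-empty reduced word of $\Pi$ whose last letter is in $G_v$ maps $W$ into $I_v$, and hence off $W$. It follows that
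\begin{equation}\label{eq:disjoint}
\text{the sets } Up \text{ and } D_ep, \text{ for all } p\in\Pi \text{ and all edges } e, \text{ are pairwise disjoint.}
\end{equation}

Let $1\ne g\in\widehat G$, and write $g=p_0t_{e_1}p_1\cdots t_{e_m}p_m$ with $p_i\in\Pi$ and $m$ minimal. If $m=0$, then $Ug\cap U=\emptyset$ by \eqref{eq:disjoint}. Otherwise we claim that
\[
Up_0t_{e_1}\cdots p_{i-1}t_{e_i}\subseteq D_{\bar e_i}F_{\bar e_i}\qquad(1\le i\le m).
\]
For $i=1$ this follows from \eqref{eq:disjoint} and \eqref{eq:edge}. Suppose it holds for some $i<m$. By minimality of $m$, we cannot have both $e_{i+1}=\bar e_i$ and $p_i\in F_{\bar e_i}$. So $D_{\bar e_i}F_{\bar e_i}p_i$ is disjoint from $D_{e_{i+1}}F_{e_{i+1}}$ by \eqref{eq:disjoint}, and \eqref{eq:edge} gives the claim for $i+1$.

Thus $Ug\subseteq D_{\bar e_m}\Pi$, which is disjoint from $U$. The homomorphism is therefore injective, and its image is demonstrative.
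\end{proof}

The next lemma carries these actions over to the Higman--Thompson groups.

\begin{lemma}\label{lem:HT}
There is an embedding $V\to V_{n,k}$ which takes demonstrative subgroups to demonstrative subgroups.
\end{lemma}

\begin{proof}
Let $Y\subseteq\mathfrak C_{n,k}$ be a union of $n-1$ disjoint cones. Splitting one of them gives $2(n-1)$ cones. So there are a partition $Y=Y_0\sqcup Y_1$ and piecewise prefix replacements $\psi_i$ mapping $Y$ bijectively onto $Y_i$. For a binary word $w=w_1\cdots w_m$ put $\psi_w=\psi_{w_m}\cdots\psi_{w_1}$ and $Y_w=Y\psi_w$, so that $Y_w=Y_{w0}\sqcup Y_{w1}$.

If $g\in V$ is given by the prefix replacements $u_j\mapsto v_j$, let it act on $Y_{u_j}$ as $\psi_{u_j}^{-1}\psi_{v_j}$ and trivially off $Y$. This is unchanged by subdividing cones, so it defines a homomorphism $V\to V_{n,k}$. The map $Y\to\cc$ which sends each $Y_w$ into $[w]$ is continuous, onto and $V$-equivariant. Hence the homomorphism is injective, and the preimage of a demonstration set is a demonstration set.
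\end{proof}

\subsection{Demonstrable groups of local similarities are in the class $\PT$}

In this section we prove Theorem~\ref{thm:alt}. We start from the example of $V$. An element $g\in V$ does not act on the rooted binary tree, but on all but finitely many cones $[w]$ it is a single prefix replacement $w\mapsto w'$. So it acts on all but finitely many vertices. We first show that a partial action of this kind, with finite stabilisers, gives a true action on another tree. We then find such a partial action for every compact metric space.

In a rooted tree, each vertex counts among its own ancestors and descendants. The \emph{depth} of a vertex is its distance from the root.

\begin{prop}\label{prop:crit}
Let $\cN$ be the vertex set of an infinite, locally finite rooted tree, and let $G$ be a group. Suppose that for each $g\in G$ we have a subset $\cN_g\subseteq\cN$ and a map $\cN_g\to\cN$, $K\mapsto Kg$, with the following properties.
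\begin{enumerate}
\item[(P1)] $\cN_1=\cN$ and $K1=K$. If $K\in\cN_g$, then $Kg\in\cN_{g^{-1}}$. If $K\in\cN_g$ and $Kg\in\cN_h$, then $K\in\cN_{gh}$ and $K(gh)=(Kg)h$.
\item[(P2)] $\cN\setminus\cN_g$ is finite.
\item[(P3)] If $K\in\cN_g$ and $L$ is a descendant of $K$, then $L\in\cN_g$ and $Lg$ is a descendant of $Kg$.
\item[(P4)] For each $K\in\cN$, the group $G_K=\{g: K\in\cN_g,\ Kg=K\}$ is finite.
\end{enumerate}
Then $G\in\PT$.
\end{prop}

The set $\Omega$ in the proof is the universal globalisation of the partial action \cite{KL}. For $V$, the pair $(\Omega,Z)$ is essentially the one Farley used to prove the Haagerup property \cite{Farley}. Hughes extended it, under the name \emph{zipper action}, to certain groups of local similarities of ultrametric spaces \cite{Hughes}. The point here is that (P4) allows us to apply Theorem~\ref{thm:AST} to it.

\begin{proof}
Every $g\in G$ maps some vertex $K\in\cN_g$ to some vertex $L$. By (P1) and (P4), only finitely many elements do so for each pair $(K,L)$. Hence $G$ is countable.

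On $\cN\times G$ put $(K,g)\sim(L,h)$ if $K\in\cN_{gh^{-1}}$ and $K(gh^{-1})=L$. By (P1) this is an equivalence relation. Let $\Omega$ be the set of classes $[K,g]$, with the action $[K,g]h=[K,gh]$. The stabiliser of $[K,g]$ is $g^{-1}G_Kg$, which is finite.

Let $Z=\{[K,1]:K\in\cN\}$. For fixed $g$ the map $K\mapsto[K,g]$ is a bijection $\cN\to Zg$, and $[K,g]\in Z$ exactly when $K\in\cN_g$. Therefore
\begin{equation}\label{eq:count}
|Zg\setminus Z|=|\cN\setminus\cN_g|<\infty .
\end{equation}
Also $|Z\setminus Zg|=|Zg^{-1}\setminus Z|$ is finite. By Theorem~\ref{thm:AST}, it remains to show that the stabiliser $H$ of a set $Z'\subseteq\Omega$ with $Z'\sd Z$ finite is a finite group.

Put $M=2|Z'\sd Z|$. For $h\in H$ we have $|Zh\sd Z|\le|Zh\sd Z'h|+|Z'\sd Z|=M$. So $\cN\setminus\cN_h$ has at most $M$ elements, by \eqref{eq:count}. This set is closed under taking ancestors, by (P3), and a vertex of depth $M$ has $M+1$ ancestors. Hence $\cN_h$ contains every vertex of depth at least $M$, for every $h\in H$.

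Fix a vertex $K$ of depth $M$; one exists because the tree is infinite and locally finite. Let $h\in H$, and suppose that $Kh$ has depth $m\ge M$. Then $Kh$ has $m-M+1$ ancestors of depth at least $M$, and they all lie in $\cN_{h^{-1}}$. By (P1) and (P3), $h^{-1}$ maps them injectively to ancestors of $K$. So $m-M+1\le M+1$. Thus every vertex $Kh$ with $h\in H$ has depth at most $2M$. There are only finitely many such vertices, so $H$ is finite by (P4).
\end{proof}

Our motivating example now extends the free orbit consequence of \cite{HSZ} to arbitrary subgroups of $V$.

\begin{corollary}
If $G\le V$ and some point $x\in\cc$ has finite stabiliser in $G$, then $G\in\PT$.
\end{corollary}

\begin{proof}
Let $\cN$ be the tree of words $w$ such that $[w]$ meets the orbit $xG$. Let $\cN_g$ consist of those $w$ for which $g$ is a single prefix replacement on $[w]$. Then (P1)--(P3) hold. The group $G_w$ fixes $[w]$ pointwise, so it fixes a point of $xG$ and is finite.
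\end{proof}

For the rest of the paper, $X$ is an arbitrary compact metric space. We first record that local similarities are uniform.

\begin{lemma}\label{lem:unif}
For $g\in\LS(X)$ there are $\delta>0$ and a function $\lambda_g\colon X\to(0,\infty)$ with finitely many values such that
\[
d(y,z)\le\delta\quad\Longrightarrow\quad \lambda_g(y)=\lambda_g(z)\ \text{ and }\ d(yg,zg)=\lambda_g(y)\,d(y,z).
\]
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets on which $g$ is a similarity. Choose $\delta$ so that each closed ball of radius $\delta$ lies in one of them. If there is a point $z$ with $0<d(y,z)\le\delta$, put $\lambda_g(y)=d(yg,zg)/d(y,z)$. This does not depend on $z$, it is one of finitely many ratios, and by symmetry it equals $\lambda_g(z)$. If there is no such $z$, put $\lambda_g(y)=1$.
\end{proof}

Balls in $X$ need not be nested, so we build the tree from chain components. For $\eps>0$, an \emph{$\eps$-chain} is a finite sequence of points with consecutive distances at most $\eps$. The classes of the relation ``joined by an $\eps$-chain'' are the \emph{$\eps$-components}. They are clopen and finite in number, and they refine the $\eps'$-components when $\eps\le\eps'$. Call $K\subseteq X$ a \emph{cluster} if it is an $\eps$-component for some $\eps$, and put
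\[
r(K)=\inf\{\eps>0: K\text{ is an $\eps$-component}\}.
\]
Any two clusters are nested or disjoint. Since disjoint compact sets are at positive distance, a cluster $K$ has $r(K)=0$ if and only if it is connected. In that case it is a connected component of $X$. We call a cluster with $r(K)>0$ a \emph{node}.

\begin{lemma}\label{lem:nodes}
Each node $K$ is an $r(K)$-component, and for each $\eps>0$ only finitely many nodes have $r(K)\ge\eps$. If $L\subsetneq K$ are nodes, then $r(L)<r(K)$. If there are any nodes, they form under inclusion a locally finite rooted tree with root $X$.
\end{lemma}

\begin{proof}
Let $r=r(K)$. The $r$-components are finitely many compact sets at mutual distances greater than $r$. So they are also the $\eps$-components for all $\eps\geq r$ close enough to $r$, and hence $K$ is one of them. A node with $r(K)\ge\eps$ is therefore a union of $\eps$-components, and there are finitely many such unions. If $L\subseteq K$ and $r(L)\ge r(K)$, then the $r(L)$-component $L$ contains $K$. This proves the first three assertions. It also shows that the nodes containing a given node form a finite chain. If a node exists, then $X$ is disconnected and is itself a node.

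It remains to see that a node $K$ has finitely many children. Put $\eps=r(K)/2$, and let $L$ be a child with $r(L)<\eps$. Then $L$ lies in an $\eps$-component $L'\subsetneq K$. As $L$ is clopen and disconnected, $L'$ is disconnected, so it is a node. Hence $L=L'$. So each child either has $r(L)\ge\eps$ or is an $\eps$-component, and there are finitely many of each kind.
\end{proof}

A node with small $r(K)$ may have large diameter, so a local similarity need not restrict to a similarity on it. We therefore truncate the metric. Give each node $K$ the metric
\[
d_K=\min\{d/r(K),\,1\},
\]
which induces its usual topology. Say that $g\in\LS(X)$ is \emph{rigid at $K$} if $Kg$ is a node and $g\colon(K,d_K)\to(Kg,d_{Kg})$ is an isometry.

\begin{lemma}\label{lem:rigid}
Let $g\in\LS(X)$.
\begin{enumerate}
\item $g$ is rigid at all but finitely many nodes.
\item If $g$ is rigid at $K$, then it is rigid at every node $L\subseteq K$.
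\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\delta$ and $\lambda_g$ from Lemma~\ref{lem:unif}, and let $\Lambda=\max\lambda_g$. Choose $\delta'>0$ such that $d(yg,zg)\le\delta'$ implies $d(y,z)\le\delta$. By Lemma~\ref{lem:nodes}, it suffices to treat a node $K$ with $r=r(K)\le\min\{\delta,\delta'/\Lambda\}$.

Since $K$ is an $r$-component, $\lambda_g$ has a constant value $\mu$ on $K$. For $y\in K$ and $z\in X$, either of the conditions $d(y,z)\le r$ and $d(yg,zg)\le\mu r$ implies $d(y,z)\le\delta$, and so implies $d(yg,zg)=\mu\, d(y,z)$. Thus
\begin{equation}\label{eq:trunc}
\min\{d(yg,zg),\mu r\}=\mu\min\{d(y,z),r\},
\end{equation}
and for $0<\eps\le r$ we have $d(y,z)\le\eps$ if and only if $d(yg,zg)\le\mu\eps$. An $\eps$-chain which starts in $K$ stays in $K$. Arguing one step at a time, we see that $g$ carries the $\eps$-chains starting in $K$ bijectively to the $\mu\eps$-chains starting in $Kg$. So, for $\eps\le r$, the set $K$ is an $\eps$-component if and only if $Kg$ is a $\mu\eps$-component. Hence $Kg$ is a node with $r(Kg)=\mu r$, and \eqref{eq:trunc} says that $g$ is rigid at $K$.

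(2) Suppose $L\ne K$. For $0<\tau<1$, the $\tau r(K)$-components of $X$ which meet $K$ are exactly the $\tau$-components of $(K,d_K)$, and likewise for $Kg$. So $L$ is a $\tau r(K)$-component if and only if $Lg$ is a $\tau r(Kg)$-component. It follows that $Lg$ is a node, and that $r(Lg)/r(Kg)$ equals $\tau_0=r(L)/r(K)<1$. Finally $d_L=\min\{d_K/\tau_0,1\}$ on $L$ and $d_{Lg}=\min\{d_{Kg}/\tau_0,1\}$ on $Lg$, so $g$ is rigid at $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Suppose that the conclusion fails at a point $x$. We show that $G\in\PT$. After conjugating by elements of $G$, our assumption reads as follows.
\begin{itemize}
\item[$(*)$] If a clopen set $K$ meets the orbit $xG$, then every subgroup of $G$ which preserves $K$ and acts equicontinuously on it is finite.
\end{itemize}
Let $\cN$ be the set of nodes which meet $xG$. It is closed under taking ancestors.

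\medskip
\textbf{Case 1: $\cN$ is infinite.} By Lemma~\ref{lem:nodes}, $\cN$ is an infinite, locally finite rooted tree. Let $\cN_g$ be the set of $K\in\cN$ at which $g$ is rigid. For such $K$, the node $Kg$ again meets $xG$. Property (P1) holds because inverses and composites of isometries are isometries. Properties (P2) and (P3) follow from Lemma~\ref{lem:rigid}. The group $G_K$ acts on $(K,d_K)$ by isometries, so it is finite by $(*)$. Proposition~\ref{prop:crit} now gives $G\in\PT$.

\medskip
\textbf{Case 2: $\cN$ is finite.} Choose $\eps>0$ smaller than $r(K)$ for every $K\in\cN$. The $\eps$-components which meet $xG$ are then not nodes, so they are connected components of $X$. They are finite in number and $G$ permutes them. Let $K$ be the one containing $x$, and let $H$ be its stabiliser, which has finite index in $G$. If $K=\{x\}$, then $H$ is finite by $(*)$, and so is $G$. We may therefore assume that $K$ has more than one point. Being connected, it is then infinite and has no isolated points.

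Let $h\in H$, and choose $\delta$ so that Lemma~\ref{lem:unif} holds for both $h$ and $h^{-1}$. As $K$ is connected, $\lambda_h$ has a constant value $\mu$ on $K$. As $K$ has no isolated points, $\lambda_{h^{-1}}$ has the value $1/\mu$ there. Cover $K$ by finitely many subsets of diameter at most $\delta$, say $m$ of them. If $\mu<1$, their images under $h^j$ cover $K$ and have diameter at most $\mu^j\delta$, for every $j\geq 0$. This forces $|K|\le m$, which is false. The same argument for $h^{-1}$ excludes $\mu>1$. So $\mu=1$. Both $h$ and $h^{-1}$ now preserve all distances in $K$ which are at most $\delta$, so $h$ preserves the metric $\min\{d,\delta\}$ on $K$.

Hence $H$ is the ascending union of the subgroups
\[
H_j=\{h\in H: h\text{ preserves }\min\{d,1/j\}\text{ on }K\},\qquad j\ge1,
\]
and each $H_j$ is finite by $(*)$. So $H$ is countable and locally finite, and the same holds for its finite index overgroup $G$. Thus $G\in\PT$.
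\end{proof}

\begin{corollary}\label{cor:discrete}
If $G$ acts on $X$ by local similarities and the action is discrete at a point $x$, then $G\in\PT$.
\end{corollary}

\begin{proof}
If not, Theorem~\ref{thm:alt} gives an infinite subgroup $H$ acting equicontinuously on an $H$-invariant clopen neighbourhood $K$ of $x$. Let $\eta>0$. By the Arzel\`a--Ascoli theorem, there are distinct $h_0,h_1,\ldots\in H$ with $d(yh_0,yh_i)<\eta$ for all $y\in K$ and all $i$. The infinitely many elements $h_0^{-1}h_i$ then move each point of $K$ by less than $\eta$. As $\eta$ was arbitrary, the action is not discrete at $x$.
\end{proof}

\subsection{Wreath products give demonstration sets}

We now show that a demonstration set can be recovered from an abstract embedding of a wreath product. We first need to find a contraction. For almost automorphisms of trees, a result of this kind is due to Le Boudec and Wesolek \cite{LBW}.

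\begin{lemma}\label{lem:contract}
Suppose a finitely generated group $A\le\LS(X)$ does not act equicontinuously. Then there are $a\in A$, numbers $\delta>0$ and $0<\mu<1$, and a $\delta$-component $K$ with more than one point, such that $Ka\subseteq K$ and $d(ya,za)=\mu\, d(y,z)$ whenever $y,z\in K$ and $d(y,z)\le\delta$.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set. Choose $\delta$ so that Lemma~\ref{lem:unif} holds for all $s\in S$, and choose $\Lambda>1$ with $\Lambda^{-1}\le\lambda_s\le\Lambda$ for all $s\in S$. Let $m$ exceed the number of $\delta$-components.

For some $\sigma\in(0,\delta]$, there are arbitrarily close pairs of points which elements of $A$ move to distance greater than $\sigma$. Take such a pair at distance less than $\Lambda^{-m}\sigma$, and apply such an element one generator at a time. Stop just before the distance first exceeds $\sigma$, and reverse the resulting sequence. We obtain pairs $(y_i,z_i)$ for $0\le i\le n$, and generators $s_i$ with $(y_i,z_i)=(y_{i-1}s_i,z_{i-1}s_i)$. The distances $d_i=d(y_i,z_i)$ satisfy
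\[
0<d_i\le\delta,\qquad d_0>\Lambda^{-1}\sigma,\qquad d_n<\Lambda^{-m}\sigma,\qquad d_i=\lambda_{s_i}(y_{i-1})\,d_{i-1}\ge\Lambda^{-1}d_{i-1}.
\]
For $1\le k\le m$, let $i_k$ be the last index $i$ with $d_i\ge\Lambda^{-k}\sigma$. Then $i_1<\dots<i_m$, and $d_l<d_{i_k}$ whenever $l>i_k$. By the choice of $m$, there are two of these indices $i<j$ for which $y_i$ and $y_j$ lie in the same $\delta$-component $K$. This component contains the distinct points $y_i$ and $z_i$.

For $i\le l\le j$, put $w_l=s_{i+1}\cdots s_l$. We claim that $w_l$ multiplies every distance at most $\delta$ in $K$ by $d_l/d_i$, and that it maps $K$ into the $\delta$-component of $y_l$. The first assertion implies the second, because $d_l/d_i\le1$. Both are trivial for $l=i$. If they hold for $l<j$, then the first holds for $l+1$, since $\lambda_{s_{l+1}}$ has the constant value $d_{l+1}/d_l$ on the $\delta$-component of $y_l$. This proves the claim, and we take $a=w_j$ and $\mu=d_j/d_i$.
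\end{proof}

\begin{prop}\label{prop:wreath}
Let $A$ be a non-trivial finitely generated group with no non-trivial finite quotient, and let $G$ be any group. If $A\wr G\le\LS(X)$, then $G$ is a demonstrative subgroup of $\LS(X)$.
\end{prop}

\begin{proof}
We first note that every equicontinuous action of $A$ on a compact metric space is trivial. Indeed, the closure of the image is a compact group. By the Peter--Weyl theorem, its points are separated by finite-dimensional representations. By Mal'cev's theorem, finitely generated linear groups are residually finite, so $A$ has trivial image in each of these representations.

Identify $A$ with the coordinate subgroup at the identity of $G$. It acts non-trivially on $X$, so Lemma~\ref{lem:contract} supplies $a$, $\delta$, $\mu$ and $K$. Cover $K$ by finitely many sets of diameter at most $\delta$. A shortest $\delta$-chain between two points visits each of them at most twice, so the lengths of these chains are bounded by some $M$. Hence $Ka^j$ has diameter at most $M\delta\mu^j$, and the nested compact sets $Ka^j$ shrink to a point $p$. This is the only fixed point of $a$ in $K$. It is not isolated, since $a$ is injective and $K\ne\{p\}$.

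At a non-isolated point $q$, the number $\lambda_h(q)$ is the limit of $d(qh,zh)/d(q,z)$ as $z\to q$. So it depends only on $h$ and $q$, and it satisfies the chain rule. Let $P$ be the set of non-isolated fixed points $q$ of $a$ with $\lambda_a(q)<1$. Then $p\in P$, and the centraliser of $a$ in $\LS(X)$ preserves $P$. By Lemma~\ref{lem:unif} applied to $a$, the distances between distinct points of $P$ are bounded below, so $P$ is finite.

Let $1\ne g\in G$ and $B=g^{-1}Ag$. The group $B$ commutes with $a$, so it permutes $P$. As it has no non-trivial finite quotient, it fixes $p$. For the same reason, and since $B$ is finitely generated, the homomorphism $b\mapsto\lambda_b(p)$ from $B$ to $\R_{>0}$ is trivial. So there is a closed ball $W$ of positive radius about $p$ which each member of a finite symmetric generating set of $B$ maps isometrically into itself. Thus $B$ acts on $W$ by isometries, and hence trivially. For $y\in K$, choose $j$ with $ya^j\in W$. Then $yba^j=ya^jb=ya^j$ for all $b\in B$. So $B$ fixes $K$ pointwise.

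Put $U=K\setminus\{p\}$, a non-empty open set which does not depend on $g$. The element $a$ moves every point of $U$, so $g^{-1}ag$ moves every point of $Ug$. But $g^{-1}ag\in B$ fixes every point of $U$. Hence $Ug\cap U=\emptyset$.
\end{proof}

\subsection{The classifications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:real} gives (5)$\Rightarrow$(1). We have (1)$\Rightarrow$(4) because $V\wr G$ then embeds in $V\le\LS(\cc)$, by \cite[Theorem 1.2]{BSD}. The group $V$ is finitely generated, infinite and simple \cite{CFP}, so Proposition~\ref{prop:wreath} gives (4)$\Rightarrow$(2). We noted (2)$\Rightarrow$(3) in Section~\ref{sec:discrete}, and (3)$\Rightarrow$(5) is Corollary~\ref{cor:discrete}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neretin}]
If $G\in\PT$, then $G$ is demonstrable for $V$ and $V\wr G$ embeds in $V$. Lemma~\ref{lem:HT} carries both statements over to $V_{n,k}\le H$. The converses follow from Theorem~\ref{thm:main}, since $H\le\LS(\mathfrak C_{n,k})$.
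\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
A subgroup of $T$ which is demonstrative on $S^1$ is demonstrative in $V$, so (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:main}.

Assume (2), and write $G$ as the fundamental group of a graph of finite groups as in Section~\ref{sec:trees}. The rotation number is invariant under conjugation in $\mathrm{Homeo}_+(S^1)$, and on each finite subgroup it is an injective homomorphism to $\Q/\Z$. So there is a homomorphism $\rho\colon G\to\Q/\Z$ which is the rotation number on each $G_v$ and sends each $t_e$ to $0$. Its kernel meets every conjugate of every $G_v$ trivially. The kernel therefore acts freely on the Bass--Serre tree, and is free. This gives (3).

Finally, a homomorphism with free kernel is injective on finite subgroups, so (3)$\Rightarrow$(1) follows from Proposition~\ref{prop:real}.
\end{proof}

\end{document}
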